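\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Exceptional APN functions]{The exceptional APN conjecture for binary coefficients and for degrees not divisible by 16}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the odd part of the degree of an exceptional APN polynomial without affine terms is always a Gold or a Kasami exponent. We also prove the conjecture of Aubry, McGuire and Rodier for all polynomials with coefficients in $\F_2$ and, for arbitrary coefficients, in every degree not divisible by $16$.
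\end{abstract}

\maketitle

\section{Introduction}

Let $q=2^m$. A function $f:\F_q\to\F_q$ is \emph{almost perfect nonlinear} (APN) if the equation
\[ f(x+a)+f(x)=b \]
has at most two solutions whenever $a\neq0$. Such functions are the S-boxes that best resist differential attacks \cite{Nyberg}. A polynomial $f\in\F_q[x]$ is \emph{exceptional APN} if it is APN on infinitely many extensions of $\F_q$. The classical examples are the monomials $x^e$, where $e$ is a \emph{Gold exponent} $Q+1$ or a \emph{Kasami exponent} $Q^2-Q+1$. Here $Q=2^k$, with $Q\ge2$ in the first case and $Q\ge4$ in the second.

A polynomial is \emph{additive} if its exponents are powers of $2$, and \emph{affine} if it is additive up to a constant. The functions $f$ and $A_1\circ f\circ A_2+A_3$, with $A_1,A_2$ affine permutations and $A_3$ affine, are called \emph{EA-equivalent}. They are then also \emph{CCZ-equivalent} \cite{CCZ}, which means that an affine permutation of $\F_q^2$ carries one graph to the other.

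\begin{conjecture}[\cite{AMR}]\label{conj}
Every exceptional APN polynomial is CCZ-equivalent to a Gold or a Kasami monomial.
\end{conjecture}

The conjecture is studied through the polynomials
\[ F_f=f(x)+f(y)+f(z)+f(x+y+z),\qquad \phi_f=\frac{F_f}{(x+y)(x+z)(y+z)} . \]
We write $F_n$ and $\phi_n$ when $f=x^n$. Affine terms of $f$ do not change $F_f$, so \emph{the degree of $f$ is always taken after deleting them}.

Caullery \cite{Cau} ruled out the degrees $4e$ with $e>3$ and $\phi_e$ absolutely irreducible. Here we remove the hypothesis on $\phi_e$ and consider all degrees $2^je$.

\section{The state of the art}

Our proofs use the following two results on monomials. The first completes work of Janwa, McGuire and Wilson \cite{JMW} and of Jedlicka \cite{Jed}.

\begin{theorem}[Hernando and McGuire \cite{HM}]\label{HM}
If $e\ge3$ is odd and is neither a Gold nor a Kasami exponent, then $\phi_e$ has an absolutely irreducible factor defined over $\F_2$.
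\end{theorem}

\begin{theorem}[Janwa and Wilson \cite{JW}]\label{JW}
If $e=Q+1$ or $e=Q^2-Q+1$, then $\phi_e=\prod_{\zeta\in\F_Q\setminus\F_2}C_\zeta$, where the $C_\zeta$ are distinct absolutely irreducible forms over $\F_Q$. They are linear in the Gold case. In the Kasami case they have degree $Q+1$, and $C_\zeta(x,0,1)=(x+\zeta)^{Q+1}$.
\end{theorem}

For general polynomials, the results closest to ours are these.

\begin{theorem}[Aubry, McGuire and Rodier \cite{AMR}]
A polynomial is not exceptional APN if its degree is odd and neither Gold nor Kasami, or if its degree is twice an odd number and it has a non-affine term of odd degree.
\end{theorem}

\begin{theorem}[Rodier \cite{Rod4e}, Caullery \cite{Cau20,Cau}]
No polynomial of degree $4e$, with $e>3$ and $\phi_e$ absolutely irreducible, is exceptional APN. Conjecture~\ref{conj} holds in degrees $12$ and $20$.
\end{theorem}

The Gold degrees were settled by Agrinsoni, Janwa and Delgado \cite{AJD}, after \cite{AMR,DJ}. Kasami degrees have been treated under conditions on the lower terms, for instance in \cite{FOR}. Aubry, Herbaut and Issa \cite{AHI} excluded the degrees $2^r(2^l+1)$ with $r\ge2$ and $\gcd(r,l)\le2$ when the second leading coefficient is nonzero. Further progress on even and Kasami degrees is announced in \cite{AJD2}; we have not seen those manuscripts.

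\section{The main result}

\begin{theorem}\label{main}
Let $q=2^m$, and let $f\in\F_q[x]$ be exceptional APN of degree $2^je$, with $e$ odd.
\begin{enumerate}
\item The number $e$ is a Gold or a Kasami exponent.
\item Suppose that $j\le3$, or that $m$ has no prime factor $\le j$. Then
\[ f(x)=L_1\bigl((L_2(x)+c)^e\bigr)+A(x), \]
where $c\in\F_q$, the polynomials $L_1,L_2\in\F_q[x]$ are additive, and $A$ is affine.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds, even with EA-equivalence, for all $f\in\F_2[x]$ and for all $f$ of degree not divisible by $16$. Moreover, if $m$ is a prime that is large in terms of $D$, then every APN polynomial of degree at most $D$ on $\F_{2^m}$ is EA-equivalent to a Gold or a Kasami monomial.
\end{corollary}

This is not the whole conjecture. We leave open the case where $e$ is Gold or Kasami, $j\ge4$, and $m$ has a prime factor $\le j$.

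Part (1) is proved in Section~\ref{s:newton}. Part (2) takes three steps. We first treat odd degrees (Section~\ref{s:odd}). We then find a polynomial $f_1$ of odd degree such that $F_{f_1}$ divides $F_f$ (Sections~\ref{s:shape} and~\ref{s:div}). Finally we show that $f$ is an additive function of $f_1$ (Section~\ref{s:ccz}).

The route from a divisibility to an equivalence is that of Rodier and Caullery \cite{Rod4e,Cau}. The use of monodromy groups, and of Frobenius at infinity, comes from the theory of exceptional polynomials \cite{CF,FGS}.

\section{The rationality condition}

Let $\K$ be the algebraic closure of $\F_q$, and let $\sigma$ be the automorphism $c\mapsto c^q$. A \emph{factor} is an irreducible factor over $\K$, up to a scalar. It is \emph{rational} if $\sigma$ fixes it. Put
\[ s=x+y,\qquad t=x+z,\qquad w=x+y+z,\qquad D_sf(x)=f(x+s)+f(x). \]
Then
\[ F_f=D_sf(x)+D_sf(z)=D_tf(x)+D_tf(y). \]
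As a polynomial in $(x,s,t)$, this is symmetric in $s$ and $t$.

\begin{definition}
A non-affine $f\in\F_q[x]$ is \emph{admissible} if the only rational factors of $F_f$ are $s$, $t$ and $s+t$. It is \emph{normal} if in addition it has no affine terms, $f'\ne0$, and $D_cf$ is nonconstant for every $c\in\K^*$.
\end{definition}

Note that $D_cf$ is constant exactly when $s+c$ divides $F_f$.

By the Lang--Weil estimate \cite{LW}, any other rational factor has zeros with $st(s+t)\ne0$ over every large extension of $\F_q$. So \emph{if $f$ is APN on an extension of $\F_q$ that is large in terms of $\deg f$, then $f$ is admissible}. This is Rodier's criterion \cite{Rod}. We shall prove Theorem~\ref{main} for all admissible $f$.

\begin{lemma}
An admissible $f$ can be written $f_2(L(x))^{2^r}+A(x)$ over $\F_q$, with $f_2$ normal, $L$ additive and $A$ affine.
\end{lemma}

\begin{proof}
After deleting affine terms and taking square roots, we may assume that $f'$ is nonconstant. The $c\in\K$ for which $D_cf$ is constant form a finite $\sigma$-stable group $V$, on which $f$ is additive. Interpolate $f|_V$ by an additive polynomial of degree $<|V|$ and subtract it. The result is $V$-invariant, so it equals $f_2\circ L$ with $L=\prod_{c\in V}(x+c)$. Delete the affine terms of $f_2$. Then $f_2'\neq0$, and no $D_cf_2$ with $c\ne0$ is constant.

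Since $f$ is admissible, $V\cap\F_q=0$, so $\sigma+1$ is bijective on $V$. Take a rational component of $F_{f_2}=0$. The components of its preimage under $(L,L,L)$ form one orbit under the translations $V^3$. On this orbit $\sigma$ acts as an affine map whose linear part has no eigenvalue $1$, so it fixes a component. That component is one of the three planes $st(s+t)=0$, and so is its image.
\end{proof}

The degree of $f_2$ is $2^{j'}e$ with $j'\le j$. So \emph{from now on $f$ is normal and monic, of degree $2^je$}. We put
\[ F=F_f,\qquad \nu_0=\deg f',\qquad \nu=2^j(e-1), \]
and we write $v$ for the $2$-adic valuation.

All absolute values below are non-archimedean and trivial on $\K$. The \emph{reduction} of a polynomial on a closed polydisc is obtained by rescaling to the unit polydisc, dividing by a largest coefficient, and passing to the residue field. The absolute value of that coefficient is the \emph{norm}. Reduction is multiplicative up to scalars. In one variable, the roots of the reduction are the residues of the roots in the disc, with multiplicities.

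\section{The Newton polygon}\label{s:newton}

Write $f=\sum a_nx^n$. To each $n$ with $a_n\ne0$ we attach the point $(2^i,\alpha)$, where $i=v(n)$ and $\alpha=n-2^i>0$. For $|t|<|x|$ we have
\begin{equation}\label{eq:lead}
D_tf(x)=\sum_n a_nx^{\alpha}t^{2^i}(1+\epsilon_n),\qquad |\epsilon_n|<1 .
\end{equation}
Let $\N$ be the upper convex hull of these points, from the vertex $(1,\nu_0)$ to the vertex $(2^j,\nu)$. It consists of the sides of slope $>-1$. A side lies on a line $\alpha=\rho2^i+\iota$, with \emph{slope} $\rho$ and \emph{intercept} $\iota$. Summing over the points of that side, we put
\[ p_\rho(X)=\sum a_nX^\alpha,\qquad M_\rho(T)=\sum a_n(X^\alpha+Y^\alpha)T^{2^i}. \]

\begin{lemma}\label{frob}
Let $E\supset\K$ be an algebraically closed field with an automorphism $g$ extending $\sigma$. Let $X,Y\in E$ be fixed by $g$ and algebraically independent over $\K$. Let $g$ act coefficientwise on the field of Hahn series over $E$ in $1/\lambda$ with rational exponents, where $|\lambda|>1$. Put $\Phi(t)=D_tf(\lambda X)+D_tf(\lambda Y)$.
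\begin{enumerate}
\item[(a)] For each side, $g$ fixes no nonzero root of $M_\rho$.
\item[(b)] If $g$ fixes the series $b$, and $\Phi(t)=b$ has a solution with $|t|<|\lambda|$, then it has such a solution fixed by $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hahn field is algebraically closed \cite{Mac}. Let $W_\rho$ be the finite group of roots of $M_\rho$. We only consider solutions with $|t|<|\lambda|$. If $t$ is one, the others are the $t+t'$ with
\[ D_{t'}f(\lambda X+t)+D_{t'}f(\lambda Y+t)=0 . \]
By \eqref{eq:lead}, the leading terms of the nonzero $t'$ are exactly the $\tau\lambda^{-\rho}$, where $\rho$ is a slope and $0\neq\tau\in W_\rho$.

Suppose that $gt+t$ has leading term $\tau\lambda^{-\rho}$, and that $g+1$ is bijective on $W_\rho$. Write $\tau=g\tau'+\tau'$ with $\tau'\in W_\rho$, and replace $t$ by a solution $t+\tau'\lambda^{-\rho}+\cdots$. This makes $|gt+t|$ smaller than $|\lambda|^{-\rho}$.

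If (a) fails, take the largest $\rho$ for which $g$ fixes some nonzero $\tau\in W_\rho$. Take a root $t=\tau\lambda^{-\rho}+\cdots$ of $\Phi$. Corrections as above, which involve only larger slopes, lead in finitely many steps to a nonzero root $t$ fixed by $g$. Since $\lambda X$ and $\lambda Y$ are independent, exactly one factor of $F$ vanishes at $(\lambda X,\lambda Y,\lambda X+t)$. This factor is rational and is none of $s,t,s+t$, a contradiction. So (a) holds, and the same corrections prove (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Theorem~\ref{HM} it suffices to show that $\phi_e$ has no rational factor. Otherwise let $(X,Y,Z)$ be a generic point of one, and put $W=X+Y+Z$. Then $\sigma$ extends to an automorphism $g$ of $\overline{\K(X,Y,Z)}$ fixing $X,Y,Z$. These three elements are distinct, because $\phi_e(x,x,z)\neq0$ for odd $e$. As $\phi_e$ is monic in $z$, the elements $X,Y$ are independent. By symmetry so are $Z,W$.

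The reduction of $F(\lambda X,\lambda Y,z)$ on $|z|\le|\lambda|$ is $F_e(X,Y,z)^{2^j}$. So this polynomial has a root $\lambda Z+t$ with $|t|<|\lambda|$. The equation for $t$ is
\[ D_tf(\lambda Z)+D_tf(\lambda W)=F(\lambda X,\lambda Y,\lambda Z). \]
By Lemma~\ref{frob}(b), applied to $Z,W$, we may take $t$ fixed by $g$. The factor of $F$ vanishing at $(\lambda X,\lambda Y,\lambda Z+t)$ is then rational and is none of $s,t,s+t$. This is a contradiction.
\end{proof}

In the Kasami case no $C_\zeta$ is rational, so $\F_Q\cap\F_q=\F_2$. Hence in both cases
\begin{equation}\label{eq:gcd}
\gcd(e-1,q-1)=1 .
\end{equation}

\section{Odd degrees}\label{s:odd}

\begin{proposition}\label{odd}
If $j=0$, then $f=(x+c)^e+A(x)$ with $c\in\F_q$ and $A$ affine.
\end{proposition}

The Gold case is the subject of \cite{AJD}; we include a proof of the form we need.

Give the variables positive weights. Let $P^+$ be the leading form of a polynomial $P$. Let $P^{[\gamma]}$ be its homogeneous component of \emph{gap} $\gamma$, that is, of degree $\deg P-\gamma$. The next lemma is the degree-gap method of \cite{AMR,DJ,AJD2}.

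\begin{lemma}\label{gap}
Let $P=\prod P_i$ be non-homogeneous, with $P^+$ squarefree and with smallest positive gap $\gamma$. Then every $P_i$ is homogeneous or has degree at least $\gamma$. For $0<\gamma'<2\gamma$ we have
\[ P^{[\gamma']}=\sum_iP_i^{[\gamma']}P^+/P_i^+, \]
and this vanishes only if every $P_i^{[\gamma']}$ does.
\end{lemma}

\begin{proof}
Let $\gamma_0$ be the smallest positive gap among the $P_i$. The formula is clear for $\gamma'<2\gamma_0$. If the sum vanishes, then $P_i^+$ divides $P_i^{[\gamma']}$, which has smaller degree and so is zero. Hence $\gamma_0=\gamma$.
\end{proof}

Since $f$ is admissible, every factor of $F$ has degree at most $(e-3)/2$ when $e>3$. The case $e=3$ is trivial.

\subsection*{The Kasami case}
A translation removes the term $x^{e-1}$. Suppose that a lower non-affine term remains, and let $n<e-1$ be the largest exponent of such a term. Grouping the leading forms of the factors of $F$, we can write $F_e=UV$ with $e/3\le\deg U\le2e/3$. By Lemma~\ref{gap}, $F_n$ lies in the ideal $(U,V)$.

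We use the singularities of the plane curve $F_e=0$, as in \cite{JMW,HM}. Write $(x_1,\dots,x_4)=(x,y,z,w)$. At a singular point all the $x_i^{e-1}$ are equal. So the singular points are the $Q^2-3Q+3$ points with all $x_i\in\F_Q^*$. At such a point the initial form of $F_e$ is $\sum\eps_i^{Q+1}/x_i$, restricted to $\sum\eps_i=0$. This is a Hermitian form of rank $2$, hence a product of $Q+1$ distinct linear forms. If $\mu,\mu'$ are the multiplicities of $U,V$ at the point, then $\mu+\mu'=Q+1$, and B\'ezout's theorem gives
\begin{equation}\label{eq:bez}
\sum\mu\mu'\ge 2e^2/9,\qquad\text{with each term at most }Q(Q+2)/4 .
\end{equation}

Suppose first that the binary expansion of $n$ has a term $2^c<Q$ with $n\not\equiv2^c\pmod{Q-1}$, and take the smallest one. There is at most one smaller term $2^a$. If there is one, then $n\equiv2^a$, so it contributes $\sum\eps_i^{2^a}=0$ to the expansion of $F_n$ at a singular point. That expansion therefore begins
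\[ \sum x_i^n+\sum x_i^{n-2^c}\eps_i^{2^c}+\cdots . \]
The second sum vanishes only if all the $x_i^{n-2^c}$ are equal. The ratios of the $x_i$ then lie in a proper subgroup of $\F_Q^*$, so this happens at no more than $(Q-1)^2/9$ points.

At any other singular point, the initial form of $F_n$ is a constant or a power of a linear form, of degree at most $Q/2<\max(\mu,\mu')$. Since $F_n\in(U,V)$, it is divisible by a squarefree form of degree $\min(\mu,\mu')$. So $\min(\mu,\mu')\le1$ and $\mu\mu'\le Q$. Now \eqref{eq:bez} gives
\[ \frac{2e^2}9\le Q(Q^2-3Q+3)+\frac{(Q-1)^2}{9}\cdot\frac{Q(Q-2)}4 . \]
For $Q=4$ this reads $338/9\le30$. For $Q\ge8$ it implies $2Q/9<1+(Q-2)/36$. Both are false.

So every binary term of $n$ below $Q$ is congruent to $n$ modulo $Q-1$, and there is at most one such term. If there is one, say $2^a$, then $Q(Q-1)$ divides $n-2^a$. This forces $n=2^a$, which is excluded.

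Hence $n=Qn'$ with $n'<Q-1$. Rotating the $k$ binary digits of $n'$, we get an integer $n''<Q/2$, not a power of $2$, such that $F_{n''}$ and $F_n$ have the same zeros over $\F_Q$. The nonzero polynomial $F_{n''}(1,y,z)$ has at most $n''(Q-1)$ zeros in $(\F_Q^*)^2$, and it vanishes wherever $\mu\mu'>0$. By \eqref{eq:bez},
\[ 2e^2/9\le(Q/2-1)(Q-1)\,Q(Q+2)/4 . \]
This implies $16Q(Q-1)<9(Q^2-4)$, which is false. \qed

\subsection*{The Gold case}
Here $F_e=st^Q+s^Qt$ with $Q\ge4$. Suppose that $f$ has an exponent $n$ of binary weight at least $3$. Its two lowest binary terms satisfy $2^a+2^b<Q/2$. Give weight $1$ to $s,t$ and weight $\omega>1$ to $x$. Then
\[ F_n^+=x^{n-2^a-2^b}(s^{2^a}t^{2^b}+s^{2^b}t^{2^a}). \]
Choose $\omega$ so that the largest weight of these forms is $Q+1/2$. Then $F^+=F_e$, and $F^{[1/2]}$ is nonzero of degree less than $Q/2$ in $(s,t)$. But by Lemma~\ref{gap} it lies in an ideal generated by forms in $(s,t)$ of degree greater than $Q/2$. So all exponents of $f$ have binary weight $2$, and $F=F(s,t)$ is additive in each variable.

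Suppose that $f\ne x^e$. The positive gaps of $F$ are equal to $Q/4+1$ or are at least $3Q/8+1$. By Lemma~\ref{gap}, $F$ has at most three non-homogeneous factors. So it has two or three, and $\sigma$ permutes them cyclically.

Suppose there are three. Their degree is at most $(Q-2)/3$. By Lemma~\ref{gap}, each has exactly two components, of gaps $0$ and $Q/4+1$. So the lowest form of $F$ has degree $Q/4-2$. This number must have binary weight $2$, whence $Q=32$. But the factors are determined by their leading forms, which are defined over $\F_{32}$. So $\sigma$ cannot have an orbit of length $3$.

Suppose there are two. The roots $t$ of $F$ form an $\F_2$-space $W$ of size $Q$, on which the Galois group $G$ over $\K(s)$ acts linearly. The orbits are the points of the subspace $W_0=W\cap\K s$ and two sets $O_1,O_2$, which are exchanged by an extension of $\sigma$ fixing $s$. Put $r=|W_0|$. Since $|O_i|>Q/4$, we have $Q/r\ge4$.

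The group $G$ also has $r+2$ orbits on the dual of $W$. The sets $\{0\}$ and $W_0^\perp\setminus\{0\}$, and the $r-1$ other cosets of $W_0^\perp$, are $G$-stable. So exactly one of them, say $\Sigma$, consists of two orbits, and the others are orbits.

Let $\theta=1_{O_1}-1_{O_2}$. Its Fourier transform $\hat\theta$ is $G$-invariant, vanishes at $0$, and has sum zero on each coset of $W_0^\perp$. So it is supported on $\Sigma$. As $\sigma$ changes its sign, $\hat\theta$ takes two integer values $\pm c$ equally often on $\Sigma$. Thus $|\Sigma|$ is even, and so $|\Sigma|=Q/r$. Parseval's identity gives $c^2Q/r=Q(Q-r)$, that is,
\[ (c/r)^2=Q/r-1\equiv3\pmod4 . \]
This is impossible. \qed

\section{The shape of the polygon}\label{s:shape}

Let $K=\K$ or $\K(s)$, let $h\in K[X]$ with $h'\ne0$, and let $x$ be transcendental over $K$. Put $\Omega=\{z: h(z)=h(x)\}$. The Galois group $H$ over $K(h(x))$ is transitive on $\Omega$.

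The \emph{colour} $\col(x',z)$ of a pair in $\Omega^2$ is the irreducible factor of $h(X)+h(Z)$ over $K$ that vanishes there. The colour classes are the orbits of $H$ on $\Omega^2$. By L\"uroth's theorem, a block of imprimitivity containing $x$ has the form $\{z:N(z)=N(x)\}$, for a decomposition $h=G\circ N$ in $K[X]$.

Borrowing a notion from graph theory \cite{Gal}, we call $\Delta\subset\Omega$ a \emph{module} if, for each $z\notin\Delta$, the colour $\col(x',z)$ does not depend on $x'\in\Delta$. We call $\Delta$ \emph{balanced} if, for each $x'\in\Delta$, every colour occurs as $\col(x',z)$ for fewer than half of the $z\in\Delta$. A balanced set cannot be split into nonempty parts $\Delta_1,\Delta_2$ with $\col$ constant on $\Delta_1\times\Delta_2$.

\begin{lemma}\label{block}
A balanced module $\Delta$ is a block.
\end{lemma}

\begin{proof}
Suppose that an $H$-translate $\Delta'\ne\Delta$ meets $\Delta$, and fix $z\in\Delta'\setminus\Delta$. For $x_1\in\Delta\setminus\Delta'$ and $x_2\in\Delta\cap\Delta'$ we have $\col(x_1,x_2)=\col(x_1,z)$, which does not depend on $x_1$. This is a forbidden splitting of $\Delta$.
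\end{proof}

\begin{lemma}\label{side}
Take a side of $\N$ whose slope $\rho$ is nonzero and whose right endpoint has ordinate prime to $q-1$. Write $p_\rho=p^{2^c}$ with $p$ not a square, and let $\mu=\ord_0p$.
\begin{enumerate}
\item[(a)] The only rational factor of $p(X)+p(Y)$ is $X+Y$.
\item[(b)] If the nonzero roots of $p$ have multiplicities prime to $\mu$, then $p\in\K[X^\mu]$. In particular $\mu$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A homogeneous rational factor is $Y+\zeta X$ with $\zeta\in\F_q$ and $\zeta^\alpha=1$ for all points of the side. So $\zeta=1$. Now let $(X_0,Y_0)$ be a generic point of a non-homogeneous rational factor. Take a new variable $\xi$ and an integer $d>0$ with $d\rho\in\mathbb Z$. Then $X=\xi^dX_0$ and $Y=\xi^dY_0$ are independent, and $M_\rho(\xi^{-d\rho})=0$. Since $\sigma$ has an extension fixing $X_0,Y_0,\xi$, this contradicts Lemma~\ref{frob}(a).

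(b) Assume $\mu>1$. Take $h=p$ and an absolute value with $|x|<1$. The set $\Delta=\{z\in\Omega:|z|<1\}$ has $\mu$ elements. If $z\notin\Delta$, its residue $z_0$ is a nonzero root of $p$. By the coprimality hypothesis, the curve $p(X)=p(Z)$ has a single branch at $(0,z_0)$, so only one factor vanishes there. Hence $\Delta$ is a module.

Seen from any $x'\in\Delta$, a factor $P$ colours $\ord_ZP(0,Z)$ elements of $\Delta$. This number is the same for $\sigma P$. By (a), the colours other than $X+Z$ therefore occur at most $(\mu-1)/2$ times each, and $\mu\ge3$. So $\Delta$ is balanced, and it is a block. Thus $p=G\circ N$, where $N$ has degree $\mu$ and all roots of $N(Z)+N(x)$ have residue $0$. This forces $N=aX^\mu+b$.
\end{proof}

\begin{lemma}\label{two}
For a side of $\N$, let $\mathcal L$ be the lower convex hull of the points $(2^i,2^{v(\alpha)})$, where $(2^i,\alpha)$ runs over the points of that side. If a side of $\mathcal L$ contains only two of these points, with abscissae $2^i<2^{i'}$, then $\gcd(i'-i,m)>1$.
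\end{lemma}

\begin{proof}
Put $Y=X+S$, and apply Lemma~\ref{frob}(a) in the field of Hahn series in $S$ over $\overline{\K(X)}$, with $g$ acting coefficientwise. Then $\mathcal L$ is the Newton polygon of $M_\rho$. The leading coefficients of the roots belonging to the given side form, with $0$, a $g$-stable subquotient of $W_\rho$. They are the roots of a binomial, so they form a line over $\F_{2^{i'-i}}$, on which $g$ acts semilinearly.

If $\gcd(i'-i,m)=1$, then $\zeta\mapsto\zeta^{q-1}$ permutes $\F_{2^{i'-i}}^*$, so $g$ fixes a nonzero point of this line. Then $g$ has the eigenvalue $1$ on $W_\rho$, a contradiction.
\end{proof}

\begin{proposition}\label{shape}\leavevmode
\begin{enumerate}
\item[(a)] No side of $\N$ has negative slope. Hence $\deg_xD_sf=\nu$.
\item[(b)] Suppose that $m$ has no prime factor $\le j$, and take a side with $\rho>0$ and $\iota\ne0$. Then $\iota<0$ and $v(\iota)>v(\rho)$, and all its points satisfy $v(\alpha)=v(\rho)+i$. The odd part of its left ordinate is a proper divisor of the odd part of its right ordinate.
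\item[(c)] If $j\le3$, then $\N$ has at most one side. If moreover $v(\nu)-v(\nu_0)>j$, this side contains only two points.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that the rightmost side has $\rho<0$. Its points with $i<j$ satisfy $0<\alpha-\nu=|\rho|(2^j-2^i)<2^j$. As $v(\nu)>j$, they have $v(\alpha)=v(\rho)+i<v(\nu)$. So $p$ has exactly one odd exponent, and $\mu=\nu/2^c$ is even. Since $p'$ is a monomial, the nonzero roots of $p$ are simple. By \eqref{eq:gcd}, this contradicts Lemma~\ref{side}(b).

For the rest, take a side with $\rho>0$ and $\iota\ne0$, from $(2^a,\alpha_a)$ to $(2^b,\alpha_b)$. Put $i_*=v(\iota)-v(\rho)$. Its points satisfy
\[ v(\alpha)=v(\rho)+i\ \ (i<i_*),\qquad v(\alpha)>v(\iota)\ \ (i=i_*),\qquad v(\alpha)=v(\iota)\ \ (i>i_*). \]
If $i_*=a$ or $i_*=b$, the side of $\mathcal L$ at that end contains only two points. If $a<i_*<b$, then by concavity $\mathcal L$ is a single side containing only two points.

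(b) We proceed from right to left. By \eqref{eq:gcd} and induction, $\alpha_b$ is prime to $q-1$, because sides with $\rho=0$ or $\iota=0$ do not change the odd part of the ordinate. By Lemma~\ref{two}, either $i_*<a$ or $i_*>b$.

Suppose $i_*<a$. Then all exponents of $p$ are odd. With $d=2^{b-a}-1$ and $r=\alpha_b-\alpha_a$ we have $p_\rho(X^d)=X^{d\alpha_a-r}L(X^r)$ for a separable additive $L$. So the multiplicities of the nonzero roots of $p$ are powers of $2$. By Lemma~\ref{side}(b), $X^\mu+Y^\mu$ divides $p(X)+p(Y)$. The two largest exponents of $p$ differ by at least $\rho2^{b-1-c}>(\deg p-\mu)/2$. By Lemma~\ref{gap}, $p(X)+p(Y)$ has exactly one non-homogeneous factor. That factor is rational, against Lemma~\ref{side}(a).

So $i_*>b$, which gives the claims on valuations. The only odd exponent of $p$ is $\mu$, the odd part of $\alpha_a$. So the nonzero roots of $p$ are simple, and $\mu\mid\alpha_b$ by Lemma~\ref{side}(b). It follows that
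\[ \rho+\iota2^{-a}=\alpha_a2^{-a}\le\alpha_b2^{-b}=\rho+\iota2^{-b}. \]
As $\iota\neq0$, the inequality is strict and $\iota<0$.

(c) By Lemma~\ref{two}, every side of every $\mathcal L$ has $i'-i\ge2$. So if $j\le3$, both $\N$ and $\mathcal L$ have at most one side. The inequality $v(\nu)-v(\nu_0)>j$ forces $\rho\iota\ne0$ and $i_*=b$, and then $\mathcal L$ contains only two points.
\end{proof}

\section{The divisibility condition}\label{s:div}

From now on $h=D_sf$ and $K=\K(s)$. So $|\Omega|=\nu$, and the colours are the factors of $F$ other than $s$. Conjugate factors have the same degree in $z$. Hence $\Omega$ is balanced when $\nu>2$.

\begin{lemma}\label{flat}
If $\nu_0=\nu$, then $j=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{shape}(a), the leading coefficient of $F$ in $z$ is an additive polynomial in $s$ of degree $2^j$. It is separable, since $\nu_0=\nu$. If $j>0$, let $c\ne0$ be one of its roots. Exactly one factor $P$ has a leading coefficient vanishing at $c$.

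Take an absolute value that is trivial on $\K(x)$ and has $|s+c|<1$. Since $f$ is normal, $0<\deg D_cf<\nu$. So both $\Omega_1=\{z\in\Omega:|z|\le1\}$ and $\Omega_2=\Omega\setminus\Omega_1$ are nonempty. For $x'\in\Omega_1$, a factor other than $P$ has only integral roots $z$. So $\col=P$ on $\Omega_1\times\Omega_2$, although $\Omega$ is balanced.
\end{proof}

We now consider the following condition on $\N$:
\begin{equation}\label{eq:H}
\iota>-2\rho\ \text{ and }\ \iota\ne-\rho,\quad\text{for every intercept $\iota$ and every slope $\rho>0$.}
\end{equation}
Here $\iota$ and $\rho$ may belong to different sides. Fix an absolute value that is trivial on $\K(x)$ and has $|s|<1$. Put
\[ \Delta=\{z\in\Omega:|z|\le1\}. \]
The reduction of $D_sf$ on the unit disc is $f'$. So $|\Delta|=\nu_0$, and the residues of the elements of $\Delta$ are transcendental over $\K$.

\begin{lemma}\label{module}
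If \eqref{eq:H} holds, then $\Delta$ is a module and a block.
\end{lemma}

\begin{proof}
Let $z\in\Omega\setminus\Delta$ and $w=z+s$. We have $|D_sf(z)|=|s|<|sz^{\nu_0}|$, so the largest terms of \eqref{eq:lead} must cancel. Hence $|s|=|z|^{-\rho}$ for some slope $\rho>0$. Consider
\begin{align*}
\Phi(\eps,\eta)&=D_{s+\eps}f(z)+D_{s+\eps}f(x+\eta)\\
&=D_\eps f(w)+D_\eps f(y+\eta)+\bigl(D_sf(x+\eta)+D_sf(x)\bigr).
\end{align*}
Write $P=\col(x,z)$ in the variables $(s,x,z)$. Then $\Pi(\eps,\eta)=P(s+\eps,x+\eta,z)$ divides $\Phi$ and vanishes at the origin.

On bidiscs of radii at most $1$, the second term of $\Phi$ has smaller norm than the first. The third term is $s\,(f'(x+\eta)+f'(x))$, plus $s^2\eta$ times a polynomial with integral coefficients. Let $2^c$ be the order of $f'(x+\eta)+f'(x)$ at $\eta=0$.

By \eqref{eq:lead}, the reduction of $D_\eps f(w)$ on a disc is a monomial $\eps^{2^l}$, unless its norm is $|z|^\iota$ for an intercept $\iota$. It is linear if the norm is smaller than every $|z|^\iota$.

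First take the $\eps$-disc on which this norm is $|s|^2$, and take $|\eta|\le|s|^{1/2^c}$. By \eqref{eq:H}, the reduction of $\Phi$ is $a\eps+b\eta^{2^c}$ with $ab\ne0$. This is irreducible, so it is also the reduction of $\Pi$. Hence $\Pi(0,\eta)$ has at least $2^c$ roots with $|\eta|<1$.

Next take the $\eps$-disc on which the norm is $|s|$, and take $|\eta|\le1$. By \eqref{eq:H}, the reduction of $\Phi$ is $a\eps^{2^l}+f'(x+\eta)+f'(x)$ with $a\ne0$. This is a power of one irreducible polynomial, and the reduction of $\Pi$ is a power of the same polynomial. By the previous paragraph, the latter vanishes on $\eps=0$ to order at least $2^c$ at the origin. So the two powers are equal. Hence $\Pi(0,\eta)$ has $\nu_0$ roots with $|\eta|\le1$, which means that $\col(x',z)=P$ for all $x'\in\Delta$.

So $\Delta$ is a module. If $\nu_0=2$, then $\Delta=\{x,x+s\}$ is a block. Otherwise note that, seen from any $x'\in\Delta$, a factor $P$ colours $\deg_zP(0,x,z)$ elements of $\Delta$. This number is the same for $\sigma P$. So $\Delta$ is balanced, and Lemma~\ref{block} applies.
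\end{proof}

Call a colour \emph{inner} if it occurs on $\Delta\times\Delta$, and \emph{outer} otherwise. Put $B_f(s,t)=f(s+t)+f(s)+f(t)$.

\begin{proposition}\label{div}
Assume \eqref{eq:H}. Then the exchange of $s$ and $t$ preserves the set of outer colours. Moreover there is a normal $f_1\in\F_q[x]$ of odd degree $\nu_0+1$ such that $F_{f_1}$ divides $F$ and
\begin{equation}\label{eq:B}
B_f(s,t)=\sum_{i\ge1}\gamma_i(s)B_{f_1}(s,t)^i,\qquad\gamma_i\in\F_q[s,s^{-1}].
\end{equation}
\end{proposition}

\begin{proof}
Let $N(s,X)$ be the polynomial of degree $\nu_0$ in $X$ that defines the block $\Delta$. Normalise it so that $N(s,0)=0$ and its coefficients are coprime elements of $\K[s]$. Then $\Psi=N(s,x)+N(s,z)$ is the product of the inner colours. These are the factors with $\deg_zP(0,x,z)>0$, so $\sigma$ permutes them, and we may take $N$ over $\F_q$. The decomposition of $D_sf$ reads
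\[ B_f(s,x)=\sum_{i=1}^rg_i(s)N(s,x)^i,\qquad r=\nu/\nu_0,\quad g_i\in\F_q(s). \]

At any place of $\K(s)$, the reduction of $N$ is nonconstant in $x$, so its powers are linearly independent. The norm of the sum is therefore the largest norm of its terms. At the finite places this gives $g_i\in s\F_q[s]$. At infinity it gives
\[ \deg g_r+r\deg_sN\le\deg_sB_f=\nu . \]
So $\deg_sN<\nu_0$, and every inner colour has degree less than $\nu_0$ in $s$.

On the other hand, all translates of $\Delta$ are modules. So an outer colour joins $x$ to a whole block, and has degree at least $\nu_0$ in $t$. Hence the exchange of $s$ and $t$ sends an inner colour to an inner colour or to $s$. It sends $s$ to the inner colour $t$. This proves the first claim, and shows that $s\Psi$ is symmetric in $s$ and $t$.

Put $C(s,x)=sN(s,x)$. The symmetry of $s\Psi$ says that
\[ C(s,x+t)+C(s,x)=C(t,x+s)+C(t,x). \]
Taking $x=0$ shows that $C$ is symmetric, so $C$ is a symmetric $2$-cocycle. By Lazard's lemma \cite{Laz}, its component of degree $n$ is a multiple of $(s+x)^n+s^n+x^n$ if $n$ is not a power of $2$, and a multiple of $(sx)^{n/2}$ otherwise. As $s+t$ divides $\Psi$, we have $C(s,s)=0$, so the second kind does not occur.

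Thus $C=B_{f_1}$ and $s\Psi=F_{f_1}$, for some $f_1\in\F_q[x]$ without affine terms. This gives \eqref{eq:B} and $F_{f_1}\mid F$. All roots $z$ of $\Psi$ are integral at $s=0$, so $f_1'=N(0,x)$ has degree $\nu_0=\deg_xD_sf_1$. Since $F_{f_1}\mid F$, the polynomial $f_1$ is normal. By Lemma~\ref{flat} its degree is odd, and hence equal to $\nu_0+1$.
\end{proof}

In this situation $e_1=\nu_0+1$ is Gold or Kasami, by Theorem~\ref{main}(1). Comparing leading forms, every factor of $\phi_{e_1}$ divides $\phi_e$. The degrees of the factors in Theorem~\ref{JW} then show that
\begin{equation}\label{eq:e1}
e_1=e,\quad\text{or}\quad e_1=3,\quad\text{or both $e_1$ and $e$ are Gold exponents.}
\end{equation}

\section{CCZ-equivalence}\label{s:ccz}

\begin{proposition}\label{good}
If no side of $\N$ has negative intercept, then $f=L\circ f_1$, where $L\in\F_q[x]$ is additive and $f_1$ is normal of odd degree.
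\end{proposition}

\begin{proof}
We may assume $j>0$. Condition \eqref{eq:H} holds, so we take $f_1$ from Proposition~\ref{div}. The leftmost side has slope at most $\nu_0$, so all points of $f$ satisfy $\alpha\le\nu_02^i$.

Put $t=Ts^{-\nu_0}$, and take the absolute value that is trivial on $\K(T)$ and has $|s|>1$. By \eqref{eq:lead}, $|B_f|\le1$, and $B_{f_1}$ has residue $aT$ with $a\ne0$. So \eqref{eq:B} gives $\gamma_i\in\F_q[s^{-1}]$. By symmetry we also have $B_f=\sum\gamma_i(t)B_{f_1}^i$. If some $\gamma_i$ had a pole at $0$, the terms of highest pole order could not cancel, and we would get $|B_f|>1$. Hence the $\gamma_i$ are constants.

Let $L=\sum_l\gamma_{2^l}X^{2^l}$ and $\tilde f=f+L\circ f_1$. Then $B_{\tilde f}=\sum\gamma_iB_{f_1}^i$, summed over the $i$ that are not powers of $2$. The polynomial $\tilde f$ has no affine terms. If it were nonzero, the order of $B_{\tilde f}$ at $t=0$ would be a power of $2$. But $B_{f_1}$ has order $1$ at $t=0$. So $\tilde f=0$.
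\end{proof}

\begin{proposition}\label{bad}
If $m$ has no prime factor $\le j$, or if $j\le3$, then no side of $\N$ has negative intercept.
\end{proposition}

\begin{proof}
Suppose that some side has negative intercept.

\medskip\noindent\textbf{First case: $m$ has no prime factor $\le j$.}
Let $(2^b,\nu)$ be the right end of the part of $\N$ with positive slopes, and put $\rho_0=\nu/2^b$. By Proposition~\ref{shape}(b), all sides of this part have $\iota\le0$. So their slopes satisfy $\rho\ge\rho_0$, and their vertices satisfy $\alpha/2^i\le\rho_0$. The same proposition gives $v(\rho)=v(\rho_0)=v(\nu_0)$ for these slopes, and $v(\iota)>v(\rho_0)$ when $\iota<0$.

The smallest intercept belongs to the leftmost side, say from $(1,\nu_0)$ to $(2^a,\alpha)$. It satisfies
\[ |\iota|(1-2^{-a})=\alpha/2^a-\nu_0<\rho_0, \]
so $\iota>-2\rho_0$. Thus \eqref{eq:H} holds.

By Proposition~\ref{shape}(b), the odd part of $\nu_0$ is a proper divisor of the odd part of $e-1$. So $e$ is not Gold, and $e_1\ne e$. Also $v(\nu_0)\ge v(e-1)\ge2$, so $e_1\ne3$. This contradicts \eqref{eq:e1}.

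\medskip\noindent\textbf{Second case: $j\le3$.}
There is a single side, and $0>\iota=\nu_0-\rho>-\rho$. So \eqref{eq:H} holds and $e_1<e$. Put $Q=2^{v(e-1)}$. By \eqref{eq:e1}, $\nu_0$ is a power of $2$ and $\nu_0\le Q/2$. By Proposition~\ref{shape}(c), the side comes from just two terms, $ax^{\nu_0+1}$ and $x^{2^je}$.

For $x'\in\Omega$ put
\[ d(x')=\#\{z\in\Omega:\col(x,z)\ne\col(x',z)\}. \]
This number depends only on $\col(x,x')$. Since $\Omega$ is balanced, counting over $z$ gives $\sum_{x'}d(x')>\nu^2/2$. We get a contradiction by showing that $d(x')\le\nu/2$ for every $x'$. For inner colours this is clear, since $\Delta$ is a module of size $\nu_0$.

Now take an absolute value that is trivial on $\K(x)$ and has $|s|>1$. The residues $\tau$ of $z/y$, for $z\in\Omega$, are the roots of $F_e(0,1,\tau)^{2^j}$. By Theorem~\ref{JW} they lie in $\F_Q$. In the Gold case each value is taken $2^j$ times. In the Kasami case this holds for the values $0$ and $1$. Let $\Gamma$ be the set of the $2^j$ roots with $\tau=0$.

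Let $z\in\Omega$ satisfy $\tau^{\nu_0}\ne\tau^{e-1}$, and consider
\[ F(x+\eps+\eta,\,y+\eps,\,z+\eta)=D_{\eps+\eta}f(x)+D_\eps f(y)+D_\eta f(z) \]
on the bidisc $|\eps|,|\eta|\le|y|^{-\rho}$. Rescale both variables by a $(2^j-1)$-th root of $y^{\nu_0-\nu}$. The first term is negligible, and by \eqref{eq:lead} the reduction is
\[ a\eps+\eps^{2^j}+a\tau^{\nu_0}\eta+\tau^\nu\eta^{2^j}=a\xi+\xi^{2^j}+a(\tau^{\nu_0}+\tau^{e-1})\eta,\qquad \xi=\eps+\tau^{e-1}\eta . \]
This is irreducible, so it is also the reduction of the factor $\col(x,z)$. Setting $\eta=0$, we find that $\col(x',z)=\col(x,z)$ for all $2^j$ elements $x'$ of $\Gamma$.

The equation $\tau^{\nu_0}=\tau^{e-1}$ has at most $\nu_0\le Q/2$ solutions in $\F_Q$ in the Gold case. In the Kasami case its only solutions in $\F_Q$ are $0$ and $1$. In both cases it holds for at most $\nu/2$ roots $z$. So $d(x')\le\nu/2$ for $x'\in\Gamma$.

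It remains to see that every outer colour $P$ joins $x$ to a point of $\Gamma$. By Proposition~\ref{div}, exchanging $s$ and $t$ in $P$ gives an outer colour. Its roots are not integral at $s=0$, so its leading coefficient in $t$ is divisible by $s$. Hence the leading coefficient of $P$ in $s$ is divisible by $t$. For the present absolute value, that coefficient is the reduction of $P$ on $|t|\le1$. So $P$ has a root with $|t|<1$, and $x+t\in\Gamma$.
\end{proof}

Propositions~\ref{odd}, \ref{good} and~\ref{bad} together prove Theorem~\ref{main}(2).

\begin{proof}[Proof of Corollary~\ref{cor}]
In each case $f$ is admissible over a field that satisfies the hypothesis of Theorem~\ref{main}(2); for $f\in\F_2[x]$ we take $m=1$. So $f=L_1((L_2(x)+c)^e)+A(x)$. Let $E$ be a large finite extension on which $f$ is APN. We must show that $L_1$ and $L_2$ permute $E$.

A nonzero root $b\in E$ of $L_2$ would make $D_bf$ constant. So $L_2$ permutes $E$. Suppose that $L_1$ has a nonzero root $b\in E$. By Lemma~\ref{gap}, $F_e+b$ is absolutely irreducible, so it has a zero over $E$ by \cite{LW}. Its preimage under $x\mapsto L_2(x)+c$ is a zero of $F_f$ with $st(s+t)\ne0$. This contradicts the APN property.
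\end{proof}

\begin{remark}
Proposition~\ref{good} needs no hypothesis on $j$ or $m$. So Conjecture~\ref{conj} would follow from the statement that the polygon of a normal polynomial never has a side of negative intercept. We have proved this only in the two cases of Proposition~\ref{bad}.
\end{remark}

\end{document}
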